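# Perfect graphs of fixed density: asymptotic enumeration, typical structure and a critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böttcher, Taraz and Würfl counted perfect graphs and induced-$C_5$-free graphs of fixed density up to a factor $2^{o(n^2)}$. We count them up to a factor $1+o(1)$ and determine their typical structure. At every density bounded away from 0 and 1, all but an exponentially small fraction of induced-$C_5$-free graphs are perfect. Almost all are generalised split graphs, except when the number of edges or of non-edges is $n^2/8-(n\ln n)/8+O(n)$. In this window a positive fraction are not, and we compute that fraction.

## 1. Introduction

Graphs have vertex set $[n]$. "Copy" and "$J$-free" always refer to induced subgraphs. A graph is *unipolar* if deleting some clique leaves a disjoint union of cliques. It is a *generalised split graph* if it or its complement is unipolar. Let
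$$\mathcal C(n,m)\supseteq\mathcal P(n,m)\supseteq\mathcal S(n,m)\supseteq\mathcal B(n,m)$$
be the sets of $C_5$-free, perfect, generalised split and bipartite graphs with $m$ edges. Put $N=\binom n2$ and $c=m/N$. Let $p=p(m)$ be the point of $[2c-1,2c]$ nearest to $1/2$, and let $H$ be the binary entropy function.

### Previous results

Prömel and Steger [10] proved that almost all $C_5$-free graphs are generalised split graphs, and McDiarmid and Yolov [7] used this to describe random perfect graphs. These results do not prescribe $m$, and the typical graphs they describe have density $1/2+o(1)$.

For fixed $c\in(0,1)$, Böttcher, Taraz and Würfl [2] proved that each of $\mathcal C(n,m)$, $\mathcal P(n,m)$, $\mathcal S(n,m)$ has size
$$2^{H(p)n^2/4+o(n^2)}.$$
They also showed that almost every graph in $\mathcal C(n,m)$ has a homogeneous set (a clique or independent set) of size $\Omega(n)$.

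To my knowledge these remain the best results at prescribed density; see the recent account in [11]. Precise structure theorems at fixed density are known for other forbidden graphs: the claw (Perkins and van der Poel [9]), and larger stars and $C_4$ (van der Poel [11]).

### New results

We need a class larger than the generalised split graphs. A **template** is an unordered partition of $[n]$ into two non-empty *sides* $X,Y$, together with a partition of each side into *blocks*. Let $A\subseteq X$ and $B\subseteq Y$ be the largest blocks, with ties broken by least element. Put $S=X\setminus A$ and $T=Y\setminus B$. The *free pairs* are the $X$–$Y$ pairs other than the $S$–$T$ pairs.

A graph **fits** the template if each non-free pair is an edge exactly when its ends lie in different blocks. Every such graph is perfect (Lemma 4). If $S$ or $T$ is empty, its complement is unipolar.

**Theorem 1.** For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$ and $\varepsilon N\le m\le(1-\varepsilon)N$. For all but an $e^{-\delta n}$ fraction of $G\in\mathcal C(n,m)$, either $G$ or $\overline G$ fits a template, and the largest homogeneous set of $G$ has size $(1/2\pm\varepsilon)n$. In particular,
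$$|\mathcal P(n,m)|\ge(1-e^{-\delta n})\,|\mathcal C(n,m)|.$$

So every formula below for $|\mathcal C(n,m)|$ also counts perfect graphs. By complementation it suffices to treat $m\le N/2$.

Let $\mathrm{Bell}(t)$ be the number of partitions of $[t]$. For a partition $\pi$, let $q(\pi)$ be the number of pairs lying in a common block. Define
$$\mu=\frac n2\exp\Big(\frac{8m}{n}-n\Big),\qquad 
\Phi(z)=\sum_{s,t\ge0}\frac{\mathrm{Bell}(s)\,\mathrm{Bell}(t)}{s!\,t!}\,2^{-st}e^{-2(s+t)^2}z^{s+t},$$
and let $\Psi(z)$ be the same sum restricted to $st=0$. Also put
$$U_m=\sum_{x=1}^{n-1}\binom nx\sum_{\pi\text{ partition of }[n-x]}\binom{x(n-x)}{m-\binom{n-x}2+q(\pi)}.$$

**Theorem 2.** Fix $\varepsilon>0$ and let $\varepsilon N\le m=m(n)\le N/2$.

(a) If $\mu\to\mu_0\in[0,\infty)$, then
$$|\mathcal C(n,m)|\sim\Phi(\mu_0)|\mathcal B(n,m)|,\qquad |\mathcal S(n,m)|\sim\Psi(\mu_0)|\mathcal B(n,m)|,$$
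and $|\mathcal B(n,m)|\sim\frac12\sum_x\binom nx\binom{x(n-x)}m$.

(b) If $\mu\to\infty$, then $|\mathcal C(n,m)|\sim|\mathcal S(n,m)|\sim U_m+U_{N-m}$, and almost no graph in $\mathcal C(n,m)$ is bipartite.

We have $\Phi(0)=\Psi(0)=1$, and $1<\Psi(z)<\Phi(z)$ for $z>0$. Thus, in this range of $m$, the analogue of the Prömel–Steger theorem fails precisely in the window $m=n^2/8-(n\ln n)/8+O(n)$. For example, when $\mu_0=e^8$, more than 18% of perfect graphs are not generalised split graphs.

Above the window the count can be made more explicit. Put $\rho=\min\{1/2,\sqrt{1/2-c}\}$. Define $r_t$ by $r_te^{r_t}=t$, and let $q_t=\lfloor tr_t/2\rfloor$. For non-negative integers with $a+b+t=n$, put
$$V_m(a,b,t)=\frac{n!\,\mathrm{Bell}(t)}{a!\,b!\,t!}\binom{a(b+t)}{m-bt-\binom t2+q_t}.$$

**Theorem 3.** Let $m\le N/2$ and $\mu\to\infty$.

(a) We have
$$\ln|\mathcal C(n,m)|=\tfrac{\ln 2}{4}n^2+\big(\tfrac12-\rho\big)n\ln n+O(n\ln\ln n).$$
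For almost every $G\in\mathcal C(n,m)$, either $G$ or $\overline G$ splits into an independent set of size $n/2+o(n)$ and a complete multipartite graph. The largest part of the latter has size $\rho n+o(n)$, and its other parts have size $o(n)$.

(b) If $c\le 1/2-\varepsilon$ for a fixed $\varepsilon>0$, then the description in (a) applies to $G$ itself, and
$$|\mathcal C(n,m)|\sim\sum_{a+b+t=n}V_m(a,b,t).$$

(c) If $m\ge N/2-n\ln n$, then $|\mathcal C(n,m)|\sim\sum_{a+t=n}\big(V_m(a,0,t)+V_{N-m}(a,0,t)\big)$.

In the setting of [2], where $m=c_0N+O(1)$ for a fixed $c_0\in(0,1)$, we obtain
$$|\mathcal C(n,m)|\sim|\mathcal P(n,m)|\sim|\mathcal S(n,m)|.$$
The asymptotic value is given by Theorem 2(a) with $\mu_0=0$ for $c_0<1/4$, by Theorem 3(b) for $1/4\le c_0<1/2$, and by Theorem 3(c) for $c_0=1/2$. We do not treat $m=o(n^2)$.

### Method

We first find an approximate structure, and then weigh the number of possible defects against their probability cost. This plan is standard; see [1, 9, 11]. The regularity step follows [2], and our "traps" extend the dangerous pairs of that paper. The selection of one structure among many by a term of order $n\ln n$ also occurs in [9, 11]. The main new ingredients are the two-sided templates and the classification of exceptional vertices in Lemma 8.

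## 2. Frames and good templates

Assume $\varepsilon<1/100$ and $\varepsilon N\le m\le(1-\varepsilon)N$, so that $p\in[2\varepsilon,1-2\varepsilon]$. Choose constants from right to left with
$$1/n\ll\delta\ll\eta\ll\alpha\ll\beta\ll\varepsilon .$$
In Sections 2–4, implied constants depend only on $\varepsilon$. Put $M=\lfloor n^2/4\rfloor$. Let $P_3$ be the three-vertex path. The $P_3$-free graphs are the disjoint unions of cliques, and the $\overline{P_3}$-free graphs are the complete multipartite graphs.

We use the identities
$$\binom f{i+1}=\frac{f-i}{i+1}\binom fi,\qquad\binom{f-1}i=\Big(1-\frac if\Big)\binom fi, \tag{1}$$
and the standard estimates
$$\binom f{f/2+d}\le2^fe^{-2d^2/f},\qquad \binom f{f/2+d}\sim\sqrt{\frac2{\pi f}}\,2^fe^{-2d^2/f}\ \text{ if }d=o(f^{3/4}). \tag{2}$$

A *frame* $F$ declares each pair of vertices to be an edge, a non-edge or free. Every template defines a frame. A *completion* of $F$ is an $m$-edge graph that agrees with $F$ on the non-free pairs. If $F$ has $f$ free pairs and $g$ edges, its *weight* $w(F)=\binom f{m-g}$ is its number of completions. Put $p(F)=(m-g)/f$.

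Suppose each free pair is chosen independently with probability $p(F)$. The result has exactly $m$ edges with probability at least $1/(f+1)$, since an integer mean of a binomial distribution is its mode. Hence *any event is at most $n^2$ times as likely for a uniform completion as in this binomial model.*

A *trap* is a 5-set that induces $C_5$ for some choice of its free pairs. Suppose that $p(F)\in[\varepsilon,1-\varepsilon]$ and that $F$ has $\ell$ traps, no two sharing a free pair. By independence in the binomial model,
$$\#\{C_5\text{-free completions of }F\}\le n^2\exp(-\varepsilon^{10}\ell)\,w(F). \tag{3}$$
A copy of $P_3$ and a disjoint edge form a trap if the six pairs between them are free. So do a copy of $\overline{P_3}$ and a disjoint non-edge.

**Lemma 4.** A graph that fits a template is perfect.

*Proof.* In the complement every block is a clique. A block in $T$ has outside neighbours only in $A$, and a block in $S$ has outside neighbours only in $B$. So the complement is built from the co-bipartite graph on $A\cup B$ by gluing on co-bipartite graphs along the cliques $A$ and $B$. Bipartite graphs are perfect, and perfection is preserved by clique gluing and by complementation [6]. ∎

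For a template write $s=|S|$, $t=|T|$, $k=s+t$ and $j=\big||X|-n/2\big|$. It has $f=n^2/4-j^2-st$ free pairs. Call a template $\tau$ **good** (for $m$) if

- $j\le\alpha n$ and $|p(\tau)-p|\le\alpha$;
- $st=0$ or $k\le2\beta n$;
- each side contains a block with at least two vertices.

Let $Z_m$ be the total weight of the good templates.

A good template satisfies $2c=p+4g/n^2+O(\beta)$ and $g\le n^2/8+O(\beta n^2)$. Thus $p>2c-1$, which implies $p\le1/2$. Since also $g\le kn$, the existence of a good template implies
$$c\le\tfrac12+O(\beta),\qquad\text{and}\qquad c\le\tfrac14+O(\beta)\ \text{ if it has }k\le2\beta n. \tag{4}$$

Put $\kappa=\varepsilon^2/10$. Call a completion of a template **rigid** if, for each $J\in\{P_3,\overline{P_3}\}$,

- every $J$-free set meets one of the sides in fewer than $\kappa n$ vertices, and
- no partition other than $\{X,Y\}$ splits $[n]$ into two $J$-free sets.

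**Lemma 5.** All but an $e^{-\Omega(n)}$ fraction of the completions of a good template are rigid.

*Proof.* Work in the binomial model. If a vertex has free pairs to both ends of a non-free pair, the three vertices induce $J$ with probability at least $\varepsilon^2$.

Let $X'\subseteq X$ and $Y'\subseteq Y$ have size at least $\kappa n$. If $st>0$, remove $S$ from $X'$, losing at most $2\beta n$ vertices. Combining the vertices of $X'$ with disjoint pairs from $Y'$ gives $\Omega(n^2)$ independent chances to induce $J$. A union bound over $X',Y'$ gives the first property with probability $1-e^{-\Omega(n^2)}$.

Every vertex has free pairs to at least $n/3$ vertices of the other side. By Chernoff's inequality, with probability $1-e^{-\Omega(n)}$ every vertex forms $J$ with at least $\kappa n$ disjoint pairs from the other side.

Assume both events hold, and let $\{X',Y'\}$ be a partition of $[n]$ into $J$-free sets. By the first property we may name these sets so that $|X'\cap Y|,|Y'\cap X|<\kappa n$. If $v\in X'\cap Y$, one of its $\kappa n$ pairs avoids $Y'\cap X$, giving a copy of $J$ in $X'$. Hence $X'\cap Y=\emptyset$, and likewise $Y'\cap X=\emptyset$. ∎

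Let $G$ be a rigid completion of a good template. Then:

- $G$ fits no other template, since it determines the sides and hence the blocks.
- $G$ is not unipolar, since neither side is a clique. So $G$ is a generalised split graph if and only if $st=0$. It is bipartite if and only if $k=0$.
- $\overline G$ fits no template that is good for $N-m$. Such a template would have sides $X,Y$. These would be both $P_3$-free and $\overline{P_3}$-free, hence homogeneous, which violates goodness for one of the two templates.

With Lemma 4 this gives
$$|\mathcal C(n,m)|\ge(1-e^{-\Omega(n)})(Z_m+Z_{N-m}). \tag{5}$$

**Lemma 6.** If $n^2/8-n\ln n\le m\le N/2$, then
$$Z_m\ge2^{n^2/4+n}e^{-O(\ln^2n)}\quad\text{and}\quad Z_m\ge2^{n^2/4}\exp\big((\tfrac12-\rho)n\ln n-O(n\ln\ln n)\big).$$

*Proof.* In this range $p=1/2+o(1)$ and
$$\rho^2n^2=n^2/2-2m+O(n\ln n). \tag{6}$$
Let $X$ be a single block of size $\lfloor n/2\rfloor$. In $Y$, put $\lfloor\rho n\rfloor$ vertices in one block. Divide the other $t'$ vertices into blocks of size $\ell=\lceil\ln n\rceil$ and at most one smaller block.

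Then $f=M$, and $m-g=M/2+O(n\ln n)$ by (6). So the template is good, and by (2) its weight is at least $2^{n^2/4}e^{-O(\ln^2n)}$. The choices of $X$ give the first bound. The small blocks can be chosen in at least
$$\frac{t'!}{\ell^{t'}\lceil t'/\ell\rceil!}\ge\exp\big(t'\ln n-O(n\ln\ln n)\big)$$
ways, which gives the second. ∎

## 3. A large core

A **core** of an $m$-edge graph $G$ is a pair of disjoint sets $X_0,Y_0$, each of size at least $(1-\eta)n/2$, such that $X_0$ is independent, $G[Y_0]$ is complete multipartite, and
$$\big|e(X',Y')-p(m)|X'||Y'|\big|\le\eta n^2\quad\text{for all }X'\subseteq X_0,\ Y'\subseteq Y_0. \tag{7}$$
Since $p(N-m)=1-p(m)$, condition (7) is invariant under complementation.

**Proposition 7.** For all but an $e^{-\delta n^2}$ fraction of $G\in\mathcal C(n,m)$, either $G$ or $\overline G$ has a core.

We use Szemerédi's regularity lemma and two known facts.

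- [2, §2.5]: For every $\gamma>0$ and all sufficiently small $\xi>0$, a $\xi$-regular partition of a large $C_5$-free graph has no three clusters that are pairwise $\xi$-regular with densities in $[\gamma,1-\gamma]$.
- [4]: A triangle-free graph with $v$ vertices and at least $v^2/4-\ell$ edges can be made bipartite by deleting at most $\ell$ edges.

*Proof.* We may assume $c\le1/2$. Put $\Lambda=2^{H(p)n^2/4}$. We have $|\mathcal C(n,m)|\ge\Lambda e^{-O(n)}$: for $c\le1/4$ use the lower bound $\binom Mm$, and otherwise use (5) and Lemma 6. With $\lambda=p/(1-p)\le1$, every $f$ satisfies
$$\sum_{i\le m}\binom fi\le\lambda^{-m}(1+\lambda)^f=\Lambda\,(1-p)^{n^2/4-f}e^{O(n)}. \tag{8}$$

Choose $\delta\ll\xi\ll\gamma\ll\zeta\ll\eta$. For each $G$ take a $\xi$-regular partition into a bounded number $v\ge1/\xi$ of clusters. Call a pair of clusters *grey* if it is regular with density in $[\gamma,1-\gamma]$. The grey pairs form a triangle-free graph.

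The partition, the list of grey pairs, and all adjacencies outside grey pairs can be specified in at most $2^{(H(\gamma)+O(\xi))n^2}$ ways. So by (8), at most $\Lambda e^{-\varepsilon\zeta n^2}$ graphs have fewer than $(1/4-\zeta)v^2$ grey pairs.

For every other graph, the clusters split into two classes with at most $\zeta v^2$ grey pairs inside the classes. These graphs are therefore completions of at most $2^{2\zeta n^2}$ frames, in each of which the free pairs are exactly those across a partition $\{X,Y\}$. Discard the frames with fewer than $\Lambda2^{-3\zeta n^2}$ completions that are $C_5$-free. This loses at most $\Lambda2^{-\zeta n^2}$ graphs.

Let $F$ be a remaining frame. By (8), $w(F)\le\Lambda e^{O(n)}$ and $|X||Y|=n^2/4-O(\zeta n^2)$. Hence $p(F)\le2c+O(\zeta)$. Also $H(p(F))\ge H(p)-12\zeta$, so strong concavity of $H$ gives $p(F)=p+O(\sqrt\zeta)$. By Hoeffding's inequality, at most $n^22^{n+1}e^{-2\eta^2n^2}w(F)$ completions violate (7) for subsets of $X$ and $Y$. Summed over all frames, this is at most $\Lambda e^{-\eta^2n^2}$.

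Put $\ell=\lceil\zeta^{1/3}n\rceil$. Suppose one side of $F$ contains $\ell$ disjoint copies of $P_3$ and the other contains $\ell$ disjoint edges. Then there are $\ell^2$ traps with no shared free pair, and by (3) the frame would have been discarded. The same holds for $\overline{P_3}$ and non-edges.

For each side and each $J\in\{K_2,\overline{K_2},P_3,\overline{P_3}\}$, if the side does not contain $\ell$ disjoint copies of $J$, mark a maximal family of disjoint copies. Delete the at most $20\ell$ marked vertices, leaving $X_0,Y_0$. Now if one of these sets contains an edge, the other is $P_3$-free. If one contains a non-edge, the other is $\overline{P_3}$-free.

In particular, if one set is not homogeneous, the other is. Say $X_0$ is homogeneous. After complementing if necessary, $X_0$ is independent, and so $Y_0$ is complete multipartite. ∎

**Lemma 8.** Let $(X_0,Y_0)$ be a core of $G\in\mathcal C(n,m)$. Every vertex $z$ outside the core has at least one of the following types.

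(i) It has at most $\alpha n$ neighbours in $X_0$.

(ii) Its set of non-neighbours in $Y_0$ differs in at most $\alpha n$ vertices from a set $Q(z)$ that is either empty or a part of $G[Y_0]$.

(iii) It has at most $\alpha n$ non-neighbours in $X_0$, and all but at most $\alpha n$ of its non-neighbours in $Y_0$ lie in one part.

*Proof.* We first record a consequence of (7). Let $W_1,W_2\subseteq X_0$ have size at least $\alpha n$. Let $\Gamma$ be a set of at least $\alpha^2n^2/4$ ordered pairs of distinct vertices of $Y_0$. Then every adjacency pattern between $(u_1,u_2)$ and $(v_1,v_2)$ occurs for some distinct $u_i\in W_i$ and some $(v_1,v_2)\in\Gamma$.

To see this, count such quadruples, replacing the four adjacency indicators by $p$ one at a time. When the indicator of $u_iv_{i'}$ is replaced and the other two vertices are fixed, the remaining factors form a $[0,1]$-valued function of $u_i$ times one of $v_{i'}$. By (7), each replacement changes the count by at most $\eta n^4$. So the count is at least $(\varepsilon^4\alpha^4/4-4\eta)n^4$, while at most $n^3$ quadruples have $u_1=u_2$.

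Let $X^+$ and $X^-$ be the sets of neighbours and non-neighbours of $z$ in $X_0$. Let $Y^-$ be its set of non-neighbours in $Y_0$. We may assume $|X^+|,|Y^-|>\alpha n$, since otherwise (i) or (ii) holds.

The set $Y^-$ contains fewer than $\alpha^2n^2/4$ ordered adjacent pairs. Otherwise, taking $W_1=W_2=X^+$ gives an induced cycle $zu_1v_1v_2u_2$. Let $Q$ be the part with the largest intersection with $Y^-$. Each vertex of $Y^-$ has at least $|Y^-\setminus Q|$ neighbours in $Y^-$. Therefore $|Y^-\setminus Q|<\alpha n/4$ and $|Y^-\cap Q|>3\alpha n/4$.

If $|X^-|\le\alpha n$, then (iii) holds. If $|Q\setminus Y^-|\le\alpha n/2$, then (ii) holds. Otherwise take $W_1=X^+$, $W_2=X^-$ and $\Gamma=(Q\cap Y^-)\times(Q\setminus Y^-)$. This gives an induced cycle $zu_1v_1u_2v_2$, a contradiction. ∎

## 4. The exact structure

**Proposition 9.** All but an $e^{-\delta n}$ fraction of the graphs in $\mathcal C(n,m)$ are rigid completions of templates good for $m$, or complements of rigid completions of templates good for $N-m$. Consequently
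$$|\mathcal C(n,m)|=(1+O(e^{-\delta n}))(Z_m+Z_{N-m}).$$

This implies Theorem 1. Indeed, a good template has a block of size at least $(1/2-\alpha-2\beta)n$, and rigidity bounds every homogeneous set by $(1/2+\alpha+\kappa)n$.

*Proof.* By Proposition 7, Lemma 5, (5) and complementation, it suffices to bound the number of $G\in\mathcal C(n,m)$ that have a core but fit no good template.

Fix a core $(X_0,Y_0)$ of $G$. Let $D$ be the set of remaining vertices, so $|D|\le\eta n$. Give each vertex of $D$ the first type in Lemma 8 that applies, obtaining $D=D_1\cup D_2\cup D_3$. Put
$$X_1=X_0\cup D_1,\qquad X=X_1\cup D_3,\qquad Y=Y_0\cup D_2.$$
For $v\in Y_0$ let $Q(v)$ be its own part, so that $Q(v)$ is defined on all of $Y$. There are three mutually exclusive cases.

- **Case 1.** $G[Y_0]$ has a part $B_0$ of size greater than $(1/2-\beta)n$.
- **Case 2.** It has no such part, and it has at most $0.4n$ singleton parts.
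- **Case 3.** It has more than $0.4n$ singleton parts.

By (7), $2c-p=4e(Y_0)/n^2+O(\eta)$. In Cases 2 and 3 we have $\beta n^2/5\le e(Y_0)\le(1/8+\eta)n^2$. So $2c-1<p<2c$, which means that $p=1/2$. In Case 3 also $e(Y_0)\ge(0.12-O(\eta))n^2$, and hence $|c-1/2|\le1/50$.

### Step 1: flaws

Put $R=\emptyset$ in Case 1 and $R=D_3$ otherwise. A *flaw* is any of the following:

- a copy of $\overline{P_3}$ in $Y$;
- in Cases 1 and 2, a copy of $\overline{P_3}$ in $X\setminus R$;
- in Case 3, a copy of $P_3$ in $X\setminus R$;
- in Case 1, a non-adjacent pair $z\in D_3$, $v\in Y$ with $Q(v)\ne B_0$.

Take a maximal family of vertex-disjoint flaws, say $h$ of them. Let $K$ consist of their vertices together with $R$, and put $r=|R|$. Every flaw meets $D\setminus R$. Thus $r+h\le\eta n$ and $|K\cup D|\le3\eta n$.

### Step 2: a base frame

We define a template $\tau$ with sides $X,Y$.

The graph $G[Y\setminus K]$ is complete multipartite, and we start with its parts as blocks. Add each $v\in Y\cap K$ to the part containing $Q(v)\setminus K$. If that set is empty, make $v$ a singleton.

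In Case 1, start with the parts of $G[X\setminus K]$. Add $X_1\cap K$ to the part containing $X_0\setminus K$, and make the vertices of $D_3\cap K$ singletons. In Cases 2 and 3, let $X$ be a single block.

The *base frame* $F_0$ is $\tau$, except that in Case 3 we also declare the edges of $G[X\setminus K]$ to be edges. We regard the named sides and the blocks as part of $F_0$. It has four properties.

**(A)** *$G$ agrees with $F_0$ on all non-free pairs that avoid $K$.*

Each vertex of $X_1\setminus K$ has a non-neighbour in $X_0\setminus K$, and each vertex of $D_3\setminus K$ has a neighbour there. So in Cases 1 and 2, $X_1\setminus K$ is a part of the complete multipartite graph $G[X\setminus K]$. In Case 1 the same argument with $B_0\setminus K$ shows that $\{v\in Y\setminus K:Q(v)=B_0\}$ is a part of $G[Y\setminus K]$. Thus in Case 1,
$$S=D_3,\qquad T=\{v\in Y:Q(v)\neq B_0\},\qquad k\le n-|X_0|-|B_0|\le2\beta n.$$
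Now (A) follows from the construction and the fact that every flaw meets $K$.

**(B)** *Each vertex of $K\setminus R$ lies in at most $3\beta n$ non-free pairs on which $G$ and $F_0$ disagree.*

By Lemma 8, at most $\alpha n$ such pairs lead to core vertices outside $K$ on the same side. All others lead to $K\cup D$ or, in Case 1, to $T$.

**(C)** *In Cases 2 and 3, each block of $Y$ has size at most $(1/2-\beta+\eta)n$. Each vertex of $R$ has at most $3\alpha n$ non-neighbours outside some block of $Y$.*

Each block meets at most one part of $G[Y_0]$, which gives the first claim. For each part $Q$, the set $Q\setminus K$ lies in one block, so the second claim follows from Lemma 8(iii).

**(D)** *We have $j\le\eta n$ and $p(F_0)=p+O(\eta)$. In Cases 1 and 2, $\tau$ is good.*

The estimates follow from (7) and (A), since the free pairs avoiding $D$ are exactly the $X_0$–$Y_0$ pairs. In Case 2, at least $(0.1-\eta)n$ vertices of $Y_0$ lie in non-singleton parts. So $Y_0\setminus K$ contains at least $n/40$ disjoint non-edges, and $Y$ has a non-singleton block. The remaining conditions for goodness are immediate.

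### Step 3: counting the defects

Fix the case, $F_0$, $r$ and $h$, with $r+h\ge1$. Given $G$, form a frame $F$ from $F_0$ by giving every non-free pair, and every pair meeting $R$, its value in $G$. Then $G$ is a completion of $F$.

There are at most $n^{r+3h}$ choices for $R$ and $K$. By (B), each vertex of $K\setminus R$ contributes at most $2^{H(3\beta)n}$ further choices. By (C), each vertex of $R$ has at most
$$n\,2^{(1/2-\beta+\eta+H(3\alpha))n}\le2^{(1-\beta)n/2}$$
possible neighbourhoods. So by (A), the number of possible frames $F$ is at most
$$n^{r+3h}\,2^{3H(3\beta)hn}\,2^{(1-\beta)rn/2}. \tag{9}$$

Passing from $F_0$ to $F$ removes $r|Y|$ free pairs and changes the number of declared edges by at most $9\beta hn+rn$. Apply (1) one step at a time. Throughout, $i/f=p+O(\eta)$, so a step in $i$ changes the binomial coefficient by a bounded factor. If $r>0$ then $p=1/2$. In that case a step in $i$ gives a factor $1+O(\eta)$, and a step in $f$ gives a factor $1/2+O(\eta)$. Therefore
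$$w(F)\le w(F_0)\,2^{-rn/2}\exp\big(O(\eta rn+\beta hn)\big). \tag{10}$$

### Step 4: traps

We claim that $F$ has at least $hn/40$ traps, no two sharing a free pair. Combine each three-vertex flaw of our family with $\lceil n/40\rceil$ disjoint pairs outside $K$, chosen as follows.

- For a flaw in $Y$, use non-edges in $X_0$.
- For a flaw in $X$, use non-edges in $B_0$ in Case 1, non-edges in $Y_0$ in Case 2, and edges in $Y_0$ in Case 3.

These are traps. Each of their free pairs joins the flaw to the chosen pair, so none is shared.

For each two-vertex flaw $\{z,v\}$, greedily choose $\lceil n/40\rceil$ disjoint triples $\{u,u',v'\}$. We require that $u,u'\in X_0\setminus K$ are adjacent to $z$, that $v'\in B_0\setminus K$ is adjacent to $v$, and that neither $uv'$ nor $u'v'$ was used for an earlier flaw. At each step there are at least $n/3$ candidates on each side and at most $\eta n^2$ used pairs, so the choice is possible.

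The pairs $uv,u'v,zv',uv',u'v'$ are free. Making exactly $uv$ and $u'v'$ edges produces the induced cycle $uzu'v'v$. None of these free pairs occurs in another trap, so the claim follows.

By (3), (9) and (10), the number of graphs $G$ with the given data is at most
$$w(F_0)\,n^{r+3h+2}\exp\Big(-\big(\tfrac{\ln2}2\beta-O(\eta)\big)rn-\big(\tfrac{\varepsilon^{10}}{40}-O(H(3\beta))\big)hn\Big)\le w(F_0)\,e^{-\beta(r+h)n/4}.$$
The sum over $r+h\ge1$ is at most $e^{-\beta n/5}w(F_0)$. If $r=h=0$, then $G$ is a completion of $F_0$, by (A).

### Step 5: summing over base frames

In Cases 1 and 2, $F_0$ is a good template. So these cases contain $O(e^{-\beta n/5})Z_m$ graphs that fit no good template. By (5), this is small enough.

In Case 3, at most $0.11n$ vertices of $Y$ lie in non-singleton blocks. Also, $G[X\setminus K]$ is a disjoint union of cliques, each with at most one vertex in $X_0$. It therefore has at most $2\eta n$ non-isolated vertices. Hence there are at most $8^nn^{(0.11+2\eta)n}\le n^{n/5}$ base frames, and Case 3 contains at most $2n^{n/5}2^{n^2/4}$ graphs in all.

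But in Case 3 we have $|c-1/2|\le1/50$. Then (5) and Lemma 6, applied to $\min\{m,N-m\}$, give $|\mathcal C(n,m)|\ge n^{n/3}2^{n^2/4}$. So Case 3 contributes a fraction $n^{-\Omega(n)}$. ∎

## 5. Proof of Theorem 2

Write $m=n^2/8-un$, so that $\mu=\frac n2e^{-8u}$. For a template put $x=|X|$, $y=|Y|$, $a=|A|$, $b=|B|$ and $d=m-g-f/2$. By Proposition 9 and the consequences of rigidity, it remains to compare weights of templates.

### Part (a)

Here $u\ge\frac18\ln n-O(1)$. So $c<1/4$, and $Z_{N-m}=0$ by (4). In this part we order the sides, which counts each template twice.

Consider a good template, or any template with $k=0$. Every vertex of $X$ has at least $s$ neighbours in $X$, and every vertex of $Y$ has at least $t$ in $Y$. Hence $g\ge kn/5$. Also $g\ge sa+tb\ge k(n/2-j-k)$.

Since $m-g\ge\varepsilon M$,
$$\binom f{m-g}\le\Big(\frac fM\Big)^{m-g}\binom M{m-g}\le2e^{-\varepsilon j^2}\binom M{m-g}.$$
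Put $u_0=\min\{u,\ln n\}$. We have $m/(M-m+1)\le(1-8u/n)/(1+8u/n)\le e^{-16u_0/n}$. Therefore
$$\frac{\binom M{m-g}}{\binom Mm}=\prod_{i=0}^{g-1}\frac{m-i}{M-m+i+1}\le\exp\Big(-\frac{16u_0g}n-\frac{g(g-1)}{2m}\Big)\le\exp\Big(-8u_0k+\frac{16\ln n}nk(j+k)-\frac{k^2}7\Big).$$

As $\mathrm{Bell}(i)\le i!$, there are at most $\binom nxn^k$ templates with given $x,s,t$. So the total weight $W(x,s,t)$ of those under consideration satisfies
$$W(x,s,t)\le2\binom n{\lfloor n/2\rfloor}\binom Mm\max\{2\mu,n^{-7}\}^k\,e^{-\varepsilon j^2/2-k^2/8}. \tag{11}$$
Note that $\binom n{\lfloor n/2\rfloor}\binom Mm=W(\lfloor n/2\rfloor,0,0)$. By (11) and dominated convergence, it suffices to consider bounded $j,s,t$. All such templates are good.

If $\mu_0=0$, then (11) shows that the terms with $k\ge1$ are negligible.

If $\mu_0>0$, then $u=O(\ln n)$ and $d=-(u+k/2)n+O(1)$. The number of templates with given $x,s,t$ is
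$$(1+o(1))\binom nx\Big(\frac n2\Big)^k\frac{\mathrm{Bell}(s)\mathrm{Bell}(t)}{s!\,t!}.$$
By (2),
$$\frac{W(x,s,t)}{W(x,0,0)}\sim\frac{\mathrm{Bell}(s)\mathrm{Bell}(t)}{s!\,t!}\Big(\frac n2\Big)^k2^{-st}e^{-8uk-2k^2}.$$
This tends to the $(s,t)$ term of $\Phi(\mu_0)$. Summing over all $(s,t)$, over $st=0$, and over $s=t=0$ gives the three assertions.

### Part (b)

Now Lemma 6 applies and $p=1/2+o(1)$. By (2), every template satisfies
$$w(\tau)\le2^{n^2/4-j^2-st}e^{-8d^2/n^2}. \tag{12}$$
Call a good template *tame* if
$$j^2+st+d^2/n^2\le(k+1)\ln^3n.$$
There are at most $2^nn^k$ templates with a given $k$. So by (12) and Lemma 6, the good templates that are not tame have total weight $o(Z_m)$.

**Claim 1.** *For each fixed $k$, the tame templates with that $k$ have total weight $o(Z_m)$.*

Turn one vertex of $B$ into a singleton block. The new template $\tau'$ is good, with $f'=f-s$ and $d'=d-n/2+O(\ln^2n)$. Since $d=-un+O(n)$, (2) gives
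$$w(\tau')/w(\tau)=\Theta(e^{8d/n})=\Theta(\mu/n).$$
Each $\tau$ yields at least $n/3$ templates $\tau'$, and each $\tau'$ arises at most $k+1$ times. So the total weight is $O(Z_m/\mu)$, proving the claim.

**Claim 2.** *The tame templates with $st>0$ have total weight $o(Z_m)$.*

Name the sides so that $1\le s\le t$, and recall that $k\le2\beta n$. Tameness gives $s\le3\ln^3n$ and $j,|d|/n\le L$, where $L=\sqrt{3t\ln^3n}$.

Choose an $s$-set $B'\subseteq B$ and swap it with $S$. That is, let $\tau'$ have the single block $A\cup B'$ as one side. The other side has as blocks $B\setminus B'$ and the old blocks of $S$ and $T$. The side sizes are unchanged, and
$$f'=f+st,\qquad g'-g=s(b-a-s-t)=O(s(L+t)).$$
When we pass from $w(\tau)$ to $w(\tau')$ using (1), the ratio $i/f$ stays within $O((L+\ln^3n)/n)$ of $1/2$. Hence $\tau'$ is good, and
$$\ln\frac{w(\tau')}{w(\tau)}=st\ln2+O\Big(\frac{s(L+t)(L+\ln^3n)}n\Big)=(\ln2+o(1))\,st\ge\frac{sk}4 .$$

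Each $\tau$ has $\binom bs$ images, all with the same $k$. For given $s$, each $\tau'$ arises at most $\binom ks\binom xs\le(2k)^s\binom bs$ times. So the templates in the claim with $k\ge k_0$ have total weight at most
$$Z_m\sup_{k\ge k_0}\sum_{s\ge1}(2ke^{-k/4})^s.$$
The supremum tends to 0 as $k_0\to\infty$. With Claim 1, this proves Claim 2.

By (4), every template good for $N-m$ has $k>2\beta n$, and hence $st=0$. The complements of its completions are unipolar and contain a clique of size at least $n/3$. With Claims 1 and 2, this shows that almost all graphs in $\mathcal C(n,m)$ are non-bipartite generalised split graphs.

Finally, let $m'\in\{m,N-m\}$. Then $U_{m'}$ is the total weight, for $m'$, of the templates with $st=0$, where those with $k=0$ are counted twice. There are at most $(2n)^n$ templates. By (12), those with $j>\alpha n$ or $|d|\ge\alpha n^2/10$ contribute $o(Z_m)$.

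Any other template with $st=0$ is good unless one side consists of singletons. There are at most $2^n$ such exceptions. They have $d=m'-y(n-1)/2$, where $Y$ is the side of singletons, so they occur only if $c=1/2-O(\alpha)$. In that case they are negligible by the second bound of Lemma 6.

The double counting is negligible by Claim 1. Hence $U_m+U_{N-m}\sim Z_m+Z_{N-m}$, which completes the proof. ∎

## 6. Proof of Theorem 3

### Part (a)

Lemma 6 and (5) give the lower bound. For the upper bound, consider the templates counted by $U_{m'}$, where $m'\in\{m,N-m\}$ and $X$ is a single block. By (12) we may discard those with $j>\sqrt n\ln n$ or $|d|>n^{3/2}\ln n$.

Let $b_1\ge b_2\ge\cdots$ be the block sizes in $Y$. Since $d=m'-y(n-1)/2+\sum_i\binom{b_i}2$,
$$\sum_ib_i^2=n^2/2-2m'+O(n^{3/2}\ln n)=\rho^2n^2+O(n^{3/2}\ln n). \tag{13}$$
For $m'=m$ the last equality is (6). For $m'=N-m$, the middle expression is $-\rho^2n^2+O(n^{3/2}\ln n)$. As it is non-negative, $\rho^2n^2=O(n^{3/2}\ln n)$, and the equality again holds.

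Let $L$ now be the number of vertices of $Y$ in blocks larger than $n/\ln^2n$. By (13),
$$\min\{L^2,\,b_1L\}\ge\rho^2n^2-n^2/\ln^2n, \tag{14}$$
so $L\ge\rho n-n/\ln n$. There are at most $\ln^2n$ such large blocks. So the number of remaining templates with a given $L$ is at most
$$2^n(1+\ln^2n)^n\,n^{n/2+\sqrt n\ln n-L}=\exp\big((n/2-L)\ln n+O(n\ln\ln n)\big).$$
Each has weight at most $2^{n^2/4}$, which gives the upper bound.

Comparison with Lemma 6 also shows that the templates with $L>\rho n+n/\sqrt{\ln n}$ are negligible. For the others, (13) and (14) give $b_1=\rho n+o(n)$. Then $b_2\le\max\{L-b_1,\ n/\ln^2n\}=o(n)$. ∎

### A lemma on random partitions

**Lemma 10.** Let $t\le n$, $\sqrt n\le\ell=o(n)$ and $0\le\theta=O((\ln n)/n)$. Let $\pi$ be a uniformly random partition of $[t]$. Write $\|\pi\|$ for its largest block size, and put $\Delta=q(\pi)-q_t$. For large $n$,
$$\mathbb P\big(|\Delta|>n^{3/4}\text{ or }\|\pi\|>\sqrt n\big)\le e^{-n^{1/13}},\qquad 
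\mathbb E\big[e^{\theta|\Delta|};\ |\Delta|>n^{3/4},\ \|\pi\|\le\ell\big]\le e^{-n^{1/14}}.$$

*Proof.* The events are empty if $t\le n^{1/3}$. Otherwise put $r=r_t\le\ln n$. The classical saddle-point formula ([5, 8]; see also [3, Ch. VIII]) states that
$$\frac{\mathrm{Bell}(t)}{t!}\sim\frac{\exp(e^r-1)}{r^t\sqrt{2\pi r(r+1)e^r}}.$$
In particular $\mathrm{Bell}(t)/t!\ge r^{-t}\exp(e^r-1)/n$.

Let $|\varphi|\le n^{-2/3}$ and $\ell'\ge\sqrt n$ satisfy $|\varphi|\ell'\le\frac12\ln\ell'$. Partitions with $\|\pi\|\le\ell'$, weighted by $e^{\varphi q(\pi)}$, have exponential generating function $\exp\big(\sum_{1\le i\le\ell'}e^{\varphi\binom i2}z^i/i!\big)$. Evaluating it at $z=r$ gives
$$\mathbb E\big[e^{\varphi q(\pi)};\|\pi\|\le\ell'\big]\le n\exp\Big(\sum_{1\le i\le\ell'}\big(e^{\varphi\binom i2}-1\big)\frac{r^i}{i!}\Big).$$
For $\ln^2n<i\le\ell'$ we have $e^{|\varphi|\binom i2}\le i^{i/4}$ and $r^i/i!\le(e/\sqrt i)^i$. These terms therefore sum to $o(1)$. The terms with $i\le\ln^2n$ sum to
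$$\varphi r^2e^r/2+O(\varphi^2n\ln^8n)+o(1)=\varphi q_t+o(1).$$
Hence
$$\mathbb E\big[e^{\varphi\Delta};\|\pi\|\le\ell'\big]\le2n. \tag{15}$$

Taking $\varphi=\pm n^{-2/3}$ and $\ell'=\sqrt n$ gives $\mathbb P(|\Delta|>n^{3/4},\ \|\pi\|\le\sqrt n)\le4ne^{-n^{1/12}}$. Since $\mathrm{Bell}(t-i)/(t-i)!\le r^{i-t}\exp(e^r-1)$, the expected number of blocks of size $i$ is
$$\binom ti\frac{\mathrm{Bell}(t-i)}{\mathrm{Bell}(t)}\le \frac{nr^i}{i!}.$$
Summing over $i>\sqrt n$ completes the first bound. The second follows from the first by Cauchy–Schwarz and (15) with $\varphi=\pm2\theta$ and $\ell'=\ell$. ∎

### Part (b)

By (4), $Z_{N-m}=0$, so complements of completions play no role. By part (a), there is $\ell$ with $\sqrt n\le\ell=o(n)$ such that the templates with $b_1>\ell\ge b_2$ carry almost all the weight.

For $a+b+t=n$ put $j=|a-n/2|$, $f=a(n-a)$, $E=n!\,\mathrm{Bell}(t)/(a!\,b!\,t!)$, and
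$$d_0=m-\frac{(n-a)(n-1)}2+\binom b2+q_t=\frac{b^2-\rho^2n^2}2+O(n(j+\ln n)). \tag{16}$$
Then $V_m(a,b,t)=E\binom f{f/2+d_0}$. In the notation of Lemma 10,
$$|\mathcal C(n,m)|\sim\sum_{a+b+t=n,\ b>\ell}E\cdot\mathbb E\Big[\binom f{f/2+d_0+\Delta};\ \|\pi\|\le\ell\Big]. \tag{17}$$

Let $E^*$ and $V^*$ be the values of $E$ and $V_m$ at $a^*=\lfloor n/2\rfloor$, $b^*=\lfloor\rho n\rfloor$. By (2) and (16),
$$V^*\ge E^*2^{n^2/4}e^{-O(\ln^2n)}.$$
Since $\rho\ge\sqrt\varepsilon$, (16) gives $|b-b^*|=O(|d_0|/n+j+\ln n)$ for every triple. Moving one unit between $a$, $b$ and $t$ changes $E$ by a factor of at most $n^2$, because $1\le\mathrm{Bell}(t+1)/\mathrm{Bell}(t)\le t+1$. Thus, with $d=d_0+\Delta$,
$$E\le E^*\exp\big(O(\ln n)\,(j+|d|/n+|\Delta|/n+\ln n)\big).$$
Combining this with (2), we obtain, for some $\theta=O((\ln n)/n)$,
$$E\binom f{f/2+d}\le V^*\exp\big(-j^2/2-d^2/n^2+\theta|\Delta|+O(\ln^2n)\big). \tag{18}$$

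By (18) and Lemma 10, partitions with $|\Delta|>n^{3/4}$ contribute $o(V^*)$ to (17).

Call a triple *central* if $j\le\ln^2n$ and $|d_0|\le n\ln^2n$. By (18), non-central triples contribute $o(V^*)$ to what remains of (17). Taking $\Delta=0$ in (18) shows that they also contribute $o(V^*)$ to $\sum V_m(a,b,t)$.

A central triple has $b\sim\rho n$, so $b>\ell$. For such a triple and $|\Delta|\le n^{3/4}$, (2) gives
$$\binom f{f/2+d_0+\Delta}\sim\binom f{f/2+d_0}$$
uniformly. The event $\{|\Delta|\le n^{3/4},\ \|\pi\|\le\ell\}$ has probability $1-o(1)$ by Lemma 10. Therefore (17) is asymptotic to $\sum V_m(a,b,t)$. ∎

### Part (c)

Now $\rho^2n^2=O(n\ln n)$. By part (a), almost all the weight in $U_m+U_{N-m}$ comes from templates in which every block of $Y$ has size at most some $\ell$ with $\sqrt n\le\ell=o(n)$. So (17) holds with the sum taken over $b=0$ and over both edge numbers $m'\in\{m,N-m\}$.

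For each $m'$ take $a^*=\lfloor n/2\rfloor$ and $b^*=0$. At this point $d_0=O(n\ln n)$, so the lower bound on $V^*$ is unchanged. Also $E\le E^*n^{O(j+1)}$ for every triple with $b=0$. Hence (18) holds. The last three paragraphs of part (b), without the condition $b>\ell$, show that the sum for $m'$ is asymptotic to $\sum_{a+t=n}V_{m'}(a,0,t)$. Adding the two sums completes the proof. ∎
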